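\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}^{d-1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\dd}{\,\mathrm{d}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Entropy Decay for Soft Potentials]{A Short Proof of Entropy Decay for the Linear Boltzmann Equation with Soft Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ca\~nizo, Einav and Lods on the algebraic decay of relative entropy for the linear Boltzmann equation with cut-off soft potentials. It rests on one inequality, obtained from the symmetries of a collision, whose remainder is controlled by a convex Lyapunov functional. No moment estimates, $L^p$ estimates or pointwise lower bounds are needed, and neither is the known entropy inequality for Maxwell molecules. For data in $L^1_s\cap L^p$ with any $s>2$ and $p>1$ we obtain the rate $t^{-(s-2)/|\gamma|}$, whose exponent is optimal. The same inequality gives the stretched exponential rate of those authors, under fewer assumptions on the angular kernel.
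\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The linear Boltzmann equation describes particles that collide with a background in thermal equilibrium. When the potential is soft, fast particles collide rarely, and the speed of relaxation depends on the tail of the initial datum. Ca\~nizo, Einav and Lods \cite{CEL} measured this speed in relative entropy. Our purpose is to give a much shorter proof of their results. It also weakens their hypotheses and gives the optimal algebraic exponent.

\subsection{The equation and its entropy}

We consider, for $v\in\R^d$ and $t\geq0$,
\begin{equation}\label{eq:BE}
\partial_tf(v)=\int_{\R^d\times\sph}|v-v_*|^\gamma\, b(\cos\theta)\big(f(v')\M(v_*')-f(v)\M(v_*)\big)\dd v_*\dd\sigma
\end{equation}
with initial datum $f_0$. Here $\M(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$ and
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad
v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma,\qquad
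\cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\sigma .
\]
Throughout the paper we make the standing assumptions of \cite{CEL}:
\begin{equation}\label{eq:standing}
-d<\gamma<0,\qquad b\geq0\ \text{ is even},\qquad \int_{\sph}b(\cos\theta)\dd\sigma=1 .
\end{equation}

A \emph{density} is a non-negative function on $\R^d$ with integral $1$. Given a density $f$ we write $h=f/\M$, and $h_*,h',h_*'$ for the values of $h$ at $v_*,v',v_*'$. We call $f$ \emph{regular} if $h$ lies between two positive constants. We also set
\[
u=|v-v_*|,\qquad \dd\mu=b(\cos\theta)\M(v)\M(v_*)\dd v\dd v_*\dd\sigma .
\]
The relative entropy and the entropy production of $f$ are
\[
H(f|\M)=\int_{\R^d}f\log h\dd v,\qquad
\D_\gamma(f)=\frac12\int u^\gamma\,(h-h')\log\frac h{h'}\dd\mu .
\]
Both take values in $[0,\infty]$. The last integrand is read as $0$ if $h=h'=0$, and as $+\infty$ if exactly one of $h,h'$ vanishes. Finally, $\langle v\rangle=\sqrt{1+|v|^2}$ and $\|f\|_{L^1_s}=\int\langle v\rangle^s|f|\dd v$.

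\subsection{Known properties and earlier work}

We use only the following classical facts about \eqref{eq:BE}. A proof is included in Appendix \ref{app:basic}.

\begin{propo}\label{prop:flow}
For each density $f_0$, equation \eqref{eq:BE} has a unique solution in $L^1(\R^d)$. It is a density at all times, and the map $f_0\mapsto f(t)$ does not increase $L^1$ distances. Moreover:
\begin{enumerate}[(i)]
\item If $\Phi\colon[0,\infty)\to[0,\infty)$ is continuous and convex, then
\[
\int_{\R^d}\Phi(h(t))\M\dd v\leq\int_{\R^d}\Phi(h(0))\M\dd v\qquad\forall t\geq0 .
\]
\item If $f_0$ is regular then so is $f(t)$, and $\frac{\mathrm d}{\mathrm dt}H(f(t)|\M)=-\D_\gamma(f(t))$.
\end{enumerate}
\end{propo}

Lods and Mokhtar-Kharroubi \cite{LM} proved that all solutions converge to $\M$ in $L^1$, with an algebraic rate for a special class of data. General subgeometric rates in weighted total variation follow from Harris-type theorems once coupling and Lyapunov conditions have been verified; see \cite{CM}. For the linearised equation, stretched exponential decay goes back to Caflisch \cite{Caf}.

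The main theorem of \cite{CEL}, Theorem 1.4 in the arXiv version, concerns relative entropy. It assumes that $b$ is bounded and that $f_0\in L^1_s\cap L^p$, with $p>1$ and $s$ at least a threshold $s_{p,d,\gamma}>2+|\gamma|$. Its conclusion is
\begin{equation}\label{eq:CEL}
H(f(t)|\M)\leq C_0(1+t)^{-\alpha}\qquad\text{for every }\alpha<\frac{s-2}{|\gamma|}-1,
\end{equation}
where $C_0$ depends on the parameters, on these two norms and on $H(f_0|\M)$.

The proof in \cite{CEL} follows a scheme developed for the non-linear equation in \cite{TV,CCL}. It starts from the inequality $\D_0\geq\lambda_0H$ of Bisi, Ca\~nizo and Lods \cite{BCL}, which depends on the Fisher information estimates of \cite{Vil,MT}. It then interpolates $\D_0$ between $\D_\gamma$ and the entropy production of a hard potential. To bound the latter it uses Povzner's inequality for the moments, convolution estimates for the $L^p$ norm, and a time-dependent modification of the solution that keeps it above a Gaussian. None of these ingredients is used here.

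\subsection{Main results}

For $s>2$ and a density $f$, define
\[
N_s(f)=\int_{\R^d}f\,\big(1+\log_+h\big)^{s/2}\dd v,\qquad \log_+x=\max(\log x,0).
\]

\begin{thm}\label{thm:alg}
Assume \eqref{eq:standing}. Let $s>2$ and let $f_0$ be a density with $N_s(f_0)<\infty$. Then the solution to \eqref{eq:BE} satisfies
\begin{equation}\label{eq:alg}
H(f(t)|\M)\leq C_{d,\gamma,s}\,N_s(f_0)\,(1+t)^{-\frac{s-2}{|\gamma|}}\qquad\forall t\geq0 .
\end{equation}
This applies to every density $f_0\in L^1_s\cap L^p$ with $p>1$, since
\begin{equation}\label{eq:Nbound}
N_s(f_0)\leq C_{d,s,p}\big(\|f_0\|_{L^1_s}+\|f_0\|_p^p\big).
\end{equation}
The constants depend only on their subscripts.
\end{thm}

Theorem \ref{thm:alg} contains \eqref{eq:CEL}. It gains a full power of $t$, and it removes both the threshold on $s$ and the boundedness of $b$. Appendix \ref{app:slow} shows that the exponent cannot be increased.

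Our second result concerns data with Gaussian tails. For $p>1$ let $H_p(f)=\int h^p\M\dd v$.

\begin{thm}\label{thm:exp}
Assume \eqref{eq:standing}. Let $p>1$ and let $f_0$ be a density with $H_p(f_0)<\infty$. Set
\[
q=\min\Big(1,\frac{p-1}2\Big),\qquad A=2\Big(2^d+\frac1q\Big)H_p(f_0),\qquad c=\frac14\Big(\frac q{16}\Big)^{|\gamma|/2}.
\]
Then for all $t\geq0$ the solution to \eqref{eq:BE} satisfies $H(f(t)|\M)\leq A/2$,
\begin{equation}\label{eq:logineq}
\D_\gamma(f(t))\geq c\,H(f(t)|\M)\left(\log\frac{A}{H(f(t)|\M)}\right)^{-|\gamma|/2},
\end{equation}
where the right-hand side is $0$ if the entropy vanishes, and
\begin{equation}\label{eq:exp}
H(f(t)|\M)\leq A\exp\Big(-(ct)^{\frac2{2+|\gamma|}}\Big).
\end{equation}
\end{thm}

This recovers \cite[Theorem 1.5]{CEL}. There $b$ is bounded above and satisfies a pointwise lower bound, and \eqref{eq:logineq} is obtained for $t\geq t_0>0$.

Both theorems follow from one inequality, Theorem \ref{thm:key} below. Since $b$ is even, the two outgoing velocities are interchangeable, so $2\log h'$ may be replaced by $\log(h'h_*')$ in the entropy production. The elementary bound $x\log(x/y)\geq x-y$ then produces the entropy, even if only collisions of bounded relative speed are retained. The remainder involves only large values of $h$. It is therefore controlled by $N_s$ or $H_p$, and these do not increase along the flow, by convexity.

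Several of the ideas have precedents. Splitting the entropy production according to the relative speed appears in \cite[Lemma 5.2]{CEL}, and that paper also uses the monotonicity of $H_p$. Inequalities with a free parameter and a remainder that is controlled along the semigroup are the weak Poincar\'e and weak logarithmic Sobolev inequalities of \cite{RW,CGG}. The second of these papers also uses higher powers of $\log_+h$, in the setting of diffusions. The step involving $h'h_*'$ is the usual proof of the subadditivity of entropy, a principle applied to entropy production in \cite{CS}. Our contribution is to carry out this step on the truncated collision integral and to combine it with $N_s$.

\subsection{Organization of the paper}

Section \ref{sec:key} proves the entropy inequality. Theorems \ref{thm:alg} and \ref{thm:exp} are deduced from it in Sections \ref{sec:alg} and \ref{sec:exp}. The two appendices contain the proof of Proposition \ref{prop:flow} and the optimality of the algebraic exponent.

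\section{The Entropy Inequality}\label{sec:key}

We first record the properties of $\mu$ that we need.

\begin{lem}\label{lem:sym}
The measure $\mu$ is a probability measure, and under it:
\begin{enumerate}[(a)]
\item $v$ and $v_*$ are independent with law $\M$, and $\mu(u^2>16r)\leq2^de^{-3r}$ for every $r>0$;
\item the law of $(u,v,v_*,v',v_*')$ is unchanged if the pairs $(v,v_*)$ and $(v',v_*')$ are interchanged;
\item this law is also unchanged if $v'$ and $v_*'$ are interchanged.
\end{enumerate}
\end{lem}

\begin{proof}
Integrating in $\sigma$ gives the law of $(v,v_*)$. Thus $v-v_*$ is a centred Gaussian with covariance $2I$, so $\int e^{3u^2/16}\dd\mu=2^d$, and Markov's inequality completes (a).

Write $V=(v+v_*)/2$ and $v-v_*=u\omega$ with $\omega\in\sph$. Then $v,v_*=V\pm u\omega/2$ and $v',v_*'=V\pm u\sigma/2$, while
\[
\dd\mu=(2\pi)^{-d}e^{-|V|^2-u^2/4}\,u^{d-1}\,b(\omega\cdot\sigma)\dd V\dd u\dd\omega\dd\sigma .
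\]
This measure is invariant under $\omega\leftrightarrow\sigma$, which is (b). As $b$ is even, it is invariant under $\sigma\mapsto-\sigma$, which is (c).
\end{proof}

A routine truncation lets us do all computations with regular densities.

\begin{lem}\label{lem:approx}
For every density $f=h\M$ there are regular densities $f_n=h_n\M$ with
\[
h_n\to h\ \text{ pointwise},\qquad h_n\leq2(1+h),\qquad \limsup_n\D_\gamma(f_n)\leq\D_\gamma(f).
\]
Moreover $f_n\to f$ in $L^1$, and each of $H(\cdot|\M)$, $N_s$, $H_p$ that is finite at $f$ converges along $f_n$ to its value at $f$.
\end{lem}

\begin{proof}
Let $g_n=\min(\max(h,1/n),n)\leq1+h$. Then $a_n=\int g_n\M\dd v\to1$, and we take $h_n=g_n/a_n$ for $n$ so large that $a_n\geq1/2$. The truncation increases neither $|h-h'|$ nor $|\log h-\log h'|$, so $\D_\gamma(f_n)\leq\D_\gamma(f)/a_n$. The other claims follow by dominated convergence. Indeed, each of the three functionals has the form $\int\Phi(h)\M\dd v$, where $\Phi$ is continuous and $|\Phi(y)|\leq C(1+|\Phi(x)|)$ for $0\leq y\leq2(1+x)$.
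\end{proof}

\begin{thm}\label{thm:key}
For every density $f$ with finite relative entropy and every $r>0$,
\begin{equation}\label{eq:key}
H(f|\M)\leq2(16r)^{|\gamma|/2}\,\D_\gamma(f)+2^de^{-r}+\int_{\{h\geq e^r\}}f\,(1+\log h)\dd v .
\end{equation}
\end{thm}

\begin{proof}
Suppose first that $f$ is regular, so that all the integrals below converge. Let $\chi$ be the indicator function of $\{u^2\leq16r\}$. Since $\gamma<0$, we have $\chi\leq(16r)^{|\gamma|/2}u^\gamma$. Hence
\begin{equation}\label{eq:chain}
\begin{aligned}
2(16r)^{|\gamma|/2}\D_\gamma(f)
&\geq\int\chi\,(h-h')\log\frac h{h'}\dd\mu\\
&=2\int\chi\,h\log\frac h{h'}\dd\mu&&\text{by (b)}\\
&=\int\chi\Big(h\log h+h\log\frac h{h'h_*'}\Big)\dd\mu&&\text{by (c)}\\
&\geq\int\chi\,\big(h\log h+h-h'h_*'\big)\dd\mu\\
&=\int\chi\,\big(h\log h+h-hh_*\big)\dd\mu&&\text{by (b)}.
\end{aligned}
\end{equation}
The letters refer to Lemma \ref{lem:sym}, and the fourth line uses $x\log(x/y)\geq x-y$. Without the factor $\chi$, the last integral equals $H(f|\M)+1-1$ by (a). As $hh_*\geq0$, it follows that
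\[
H(f|\M)\leq2(16r)^{|\gamma|/2}\D_\gamma(f)+\int(1-\chi)\,h\,(1+\log h)\dd\mu .
\]
On $\{h<e^r\}$ we have $h(1+\log h)\leq h^2\leq e^{2r}$, so by (a) this set contributes at most $e^{2r}\,2^de^{-3r}=2^de^{-r}$. On $\{h\geq e^r\}$ we bound $1-\chi$ by $1$. This gives \eqref{eq:key}.

For general $f$, apply \eqref{eq:key} to the densities $f_n$ of Lemma \ref{lem:approx} and let $n\to\infty$. For the last term use the reverse Fatou lemma: the function $x\mapsto x(1+\log x)\mathbf 1_{x\geq e^r}$ is upper semicontinuous, and its value at $h_n$ is at most $C(1+|h\log h|)$.
\end{proof}

\begin{rem}
With $\chi\equiv1$ and $\gamma=0$, the computation \eqref{eq:chain} reads $\D_0(f)\geq\frac12H(f|\M)$. This reproves the Maxwellian inequality of \cite{BCL} for even kernels, with the same constant. The proof in \cite{BCL} does not need $b$ to be even, whereas ours does.
\end{rem}

\section{The Algebraic Rate}\label{sec:alg}

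Fix $s>2$ and put
\[
\kappa=\frac{s-2}2,\qquad \beta=\frac{|\gamma|}{s-2},\qquad K=2\,(1+2^d\kappa^\kappa).
\]

\begin{propo}\label{prop:power}
Every density $f$ with $N_s(f)<\infty$ satisfies
\begin{equation}\label{eq:power}
\D_\gamma(f)\geq4^{-1-|\gamma|}\,\big(KN_s(f)\big)^{-\beta}\,H(f|\M)^{1+\beta}.
\end{equation}
\end{propo}

\begin{proof}
Write $H=H(f|\M)$, which is at most $N_s(f)$. We may assume $H>0$. On $\{h\geq e^r\}$ we have $1+\log h\leq r^{-\kappa}(1+\log h)^{s/2}$. Also $e^{-r}\leq\kappa^\kappa r^{-\kappa}$ and $N_s(f)\geq1$. So \eqref{eq:key} gives
\[
H\leq2(16r)^{|\gamma|/2}\D_\gamma(f)+\tfrac12KN_s(f)\,r^{-\kappa}\qquad\forall r>0 .
\]
Choose $r=(KN_s(f)/H)^{1/\kappa}$. The last term becomes $H/2$, and $r^{|\gamma|/2}=(KN_s(f)/H)^\beta$, which yields \eqref{eq:power}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
The function $\Phi(x)=x(1+\log_+x)^{s/2}$ is convex. Indeed, its derivative is $1$ on $(0,1)$, while on $(1,\infty)$ it is the increasing function
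\[
(1+\log x)^{s/2}+\tfrac s2(1+\log x)^{s/2-1}>1 .
\]
By Proposition \ref{prop:flow}(i), $N_s(f(t))\leq N_s(f_0)$ for all $t\geq0$.

Suppose that $f_0$ is regular, and let $y(t)=H(f(t)|\M)/(KN_s(f_0))$. Then $y(0)\leq1$, and Propositions \ref{prop:flow}(ii) and \ref{prop:power} give $y'\leq-4^{-1-|\gamma|}y^{1+\beta}$. Integrating,
\begin{equation}\label{eq:explicit}
H(f(t)|\M)\leq KN_s(f_0)\,\big(1+4^{-1-|\gamma|}\beta t\big)^{-1/\beta}.
\end{equation}

For general $f_0$, apply \eqref{eq:explicit} to the approximations given by Lemma \ref{lem:approx}. The right-hand sides converge, and the solutions at time $t$ converge to $f(t)$ in $L^1$. The entropy is lower semicontinuous in $L^1$, by Fatou's lemma applied to
\begin{equation}\label{eq:Hpos}
H(f|\M)=\int_{\R^d}(h\log h-h+1)\,\M\dd v,
\end{equation}
whose integrand is non-negative. Thus \eqref{eq:explicit} holds for $f_0$, and \eqref{eq:alg} follows.

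Finally, \eqref{eq:Nbound} follows from the two pointwise bounds
\[
1+\log_+\frac{f_0}{\M}\leq C_d\langle v\rangle^2+\log_+f_0,\qquad (\log_+f_0)^{s/2}\leq C_{s,p}\,f_0^{\,p-1}.\qedhere
\]
\end{proof}

\begin{rem}
Uniform moment bounds come as a by-product. At each point either $h\geq e^{|v|^2/4}$, in which case $\langle v\rangle^2\leq4(1+\log h)$, or $f\leq e^{|v|^2/4}\M$. Hence
\[
\|f(t)\|_{L^1_s}\leq C_{d,s}\,N_s(f(t))\leq C_{d,s}\,N_s(f_0)\qquad\forall t\geq0 .
\]
In \cite[Theorem 3.4]{CEL} such a bound requires moments of higher order initially.
\end{rem}

\section{The Stretched Exponential Rate}\label{sec:exp}

The argument is that of the previous section, with $H_p$ in place of $N_s$.

\begin{proof}[Proof of Theorem \ref{thm:exp}]
For $x\geq1$ we have $x^q\geq1+q\log x\geq q(1+\log x)$. Since $1+2q\leq p$, this gives
\begin{equation}\label{eq:tailp}
x(1+\log x)\leq q^{-1}e^{-qr}x^p\qquad\text{for }r\geq0,\ x\geq e^r .
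\end{equation}
By Jensen's inequality and Proposition \ref{prop:flow}(i), $1\leq H_p(f(t))\leq H_p(f_0)$. Write $H=H(f(t)|\M)$. The case $r=0$ of \eqref{eq:tailp} shows that $H\leq H_p(f_0)/q\leq A/2$. For $r>0$, inserting \eqref{eq:tailp} and $e^{-r}\leq e^{-qr}$ in \eqref{eq:key} gives
\[
H\leq2(16r)^{|\gamma|/2}\D_\gamma(f(t))+\tfrac12Ae^{-qr}.
\]
If $H>0$, the choice $r=q^{-1}\log(A/H)$ proves \eqref{eq:logineq}.

Suppose that $f_0$ is regular. As long as $H>0$, the positive function $y=\log(A/H)$ satisfies $y'\geq c\,y^{-|\gamma|/2}$, by \eqref{eq:logineq} and Proposition \ref{prop:flow}(ii). Therefore $y(t)^{1+|\gamma|/2}\geq ct$, which is \eqref{eq:exp}. Once $H$ vanishes it stays zero. For general $f_0$ we pass to the limit using Lemma \ref{lem:approx} and \eqref{eq:Hpos}, exactly as in the proof of Theorem \ref{thm:alg}.
\end{proof}

\appendix

\section{Elementary properties of the flow}\label{app:basic}

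\begin{proof}[Proof of Proposition \ref{prop:flow}]
The collision frequency $\Sigma(v)=\int|v-v_*|^\gamma\M(v_*)\dd v_*$ is bounded by some constant $\Lambda$, because $-d<\gamma<0$. Since $\M(v')\M(v_*')=\M(v)\M(v_*)$, equation \eqref{eq:BE} can be written as $\partial_th=\Lambda(Ph-h)$, where
\[
Ph(v)=\Big(1-\frac{\Sigma(v)}\Lambda\Big)h(v)+\frac1\Lambda\int_{\R^d\times\sph}u^\gamma\, b(\cos\theta)\M(v_*)\,h(v')\dd v_*\dd\sigma .
\]
For each $v$, the value $Ph(v)$ is an average of values of $h$. By Lemma \ref{lem:sym}(b), $\int(Ph)\M\dd v=\int h\M\dd v$ for $h\geq0$. Thus $P$ is a positive contraction on both $L^1(\M\dd v)$ and $L^\infty$, and the unique solution is
\[
h(t)=e^{-\Lambda t}\sum_{n\geq0}\frac{(\Lambda t)^n}{n!}\,P^nh(0).
\]
This formula shows that the flow preserves mass, preserves constant upper and lower bounds on $h$, and does not increase $L^1$ distances. Jensen's inequality, applied to $P$ and then to the Poisson weights, gives (i).

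If $f_0$ is regular, then $t\mapsto h(t)$ is $C^1$ with values in $L^\infty$ and stays between two positive constants. We may therefore differentiate under the integral sign, and Lemma \ref{lem:sym}(b) gives
\[
\frac{\mathrm d}{\mathrm dt}H(f(t)|\M)=\int u^\gamma\,(h'-h)(1+\log h)\dd\mu=-\D_\gamma(f(t)).\qedhere
\]
\end{proof}

\section{Optimality of the algebraic exponent}\label{app:slow}

The lower bound comes from the particles that have not yet collided, as do the $L^1$ lower bounds in \cite{CCL} and \cite[Appendix B]{CEL}.

\begin{propo}
Let $s>2$ and $\varepsilon>0$, and let $f_0\in L^1_s\cap L^\infty$ be the density proportional to $\langle v\rangle^{-d-s-\varepsilon}$. Then there is $c_1>0$ such that, for all large $t$,
\[
H(f(t)|\M)\geq c_1\,t^{-\frac{s-2+\varepsilon}{|\gamma|}} .
\]
\end{propo}

\begin{proof}
Splitting the integral that defines $\Sigma$ at $|v-v_*|=|v|/2$ gives
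\[
\Sigma(v)\leq(|v|/2)^\gamma+C|v|^{d+\gamma}e^{-|v|^2/8}\leq C_1|v|^\gamma .
\]
By Duhamel's formula, $f(t,v)\geq e^{-t\Sigma(v)}f_0(v)$. Hence $f(t)\geq e^{-C_1}f_0$ on the set $E_t=\{|v|\geq t^{1/|\gamma|}\}$. For large $t$ this implies $\log h(t,v)-1\geq|v|^2/4$ on $E_t$. Restricting the integral in \eqref{eq:Hpos} to $E_t$, we obtain
\[
H(f(t)|\M)\geq\frac{e^{-C_1}}4\int_{E_t}|v|^2f_0(v)\dd v\geq c_1\,t^{-\frac{s-2+\varepsilon}{|\gamma|}}.\qedhere
\]
\end{proof}

\end{document}
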